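\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[The degree bound $72$ for canonical Fano threefolds]{A short proof of the degree bound $72$ for canonical Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Zhang, and Zou proved that canonical weak Fano $3$-folds have degree at most $72$ by reducing to the known case of Picard number $1$. We give a short proof of this reduction, and recover their theorem together with its equality case.
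\end{abstract}

\maketitle

\section{Introduction}
All varieties in this paper are defined over $\mathbb{C}$.

We say that a normal projective variety $X$ is {\it Fano} if $-K_X$ is ample, and {\it weak Fano} if $-K_X$ is nef and big. The {\it degree} of a weak Fano $3$-fold is the number $(-K_X)^3$.

Prokhorov showed that the degree is at most $72$ for Fano $3$-folds with Gorenstein canonical singularities (\cite{Prok05}), and conjectured that the Gorenstein hypothesis can be dropped. For $\bQ$-factorial terminal $3$-folds, the case of Picard number $1$ is covered by \cite{Nami, Prok07} and that of Picard number $2$ by \cite{Lai21, LaiLee}. For canonical singularities, Jiang and Zou obtained the bound $324$ (\cite{JZ23}), and Jiang, H.~Liu, and J.~Liu obtained $72$ in the $\bQ$-factorial case of Picard number $1$ (\cite{JLL25}). Jiang, Zhang, and Zou then settled the conjecture by reducing it to the latter case.

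The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem~1.1]{JZZ25}}]\label{mainthm}
Every canonical weak Fano $3$-fold $X$ has the following properties:
\begin{enumerate}
\item $(-K_X)^3\leq 72$;
\item $h^0(X,-mK_X)\leq (2m+1)(6m^2+6m+1)$ for all integers $m\geq 1$;
\item equality in {\rm (1)}, or in {\rm (2)} for any one $m$, is equivalent to the existence of a birational morphism $g: X\to X_0$ with $K_X=g^*K_{X_0}$, where $X_0$ is $\bP(1,1,1,3)$ or $\bP(1,1,4,6)$. When $X$ is Fano, this means that $X$ is itself one of these two varieties.
\end{enumerate}
\end{thm}

\begin{remark}
As in \cite{JZZ25}, the case of Picard number $1$ (Theorem~\ref{thm JLL}) is quoted from \cite{JLL25} and is not reproved. What we simplify is the passage to arbitrary Picard number, which is the content of \cite{JZZ25}. No result of \cite{JZZ25} is used.
\end{remark}

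Here is an outline of the argument. By the minimal model program (MMP), it is enough to prove $(-K_X)^3\leq 64$ when $X$ is $\bQ$-factorial, $\rho(X)\geq 2$, and no birational contraction lowers $\rho(X)$. Each Mori fiber space $f: Y\to S$ obtained from $X$ provides a movable divisor $G$, coming from $S$, with $K_X^2\cdot G\leq 12$. Having found one such divisor $G_1$, we run a $(-G_1)$-MMP to get a second Mori fiber space and a second divisor $G_2$. If $\rho(X)=2$, then $-K_X$ is a combination of $G_1$ and $G_2$, whose coefficients can be read off on the fibers. If $\rho(X)\geq 3$, then $-K_X-2G_1$ is not big, and Siu's inequality applies.

Several of these ideas are not new. Lai decomposed $-K_X$ along two Mori fiber spaces, and found the bound $12$, for terminal $3$-folds with $\rho=2$ (\cite[\S\,4]{Lai21}). The use of the $(-G_1)$-MMP and the treatment of two del Pezzo fibrations with canonical singularities come from \cite[\S\,4]{JZZ25}. Bounding the degree through the non-bigness of $-K_X-wG$ goes back to \cite{Jiang18, Jiang21}.

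The obstacle identified in \cite{JZZ25} is that the base $S$ of a conic bundle with canonical singularities may have worse than Du Val singularities. That paper therefore works with an additional terminal model. It applies the Mori--Prokhorov theorem on $\bQ$-conic bundles (\cite{MP}), the classification of Du Val del Pezzo surfaces of Picard number $1$ (\cite{MZ88}), and the bounds of \cite{Nami, Prok07}, and then integrates volume functions on rational and elliptic ruled surfaces case by case. Our observation is that the singularities of $S$ do no harm. The inequality
\[
K_Y^2\cdot f^*H\leq -4K_S\cdot H
\]
can be checked on general very ample curves $H$, which avoid the singular points, and it then holds for all nef $H$. We apply it to the image of a line or a ruling of the minimal resolution of $S$, and for this curve the singularities can only lower the right hand side. This replaces all of the steps just listed.

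Section~\ref{sec 2} contains two elementary lemmas and the results on Fano $3$-folds that we quote. Section~\ref{sec 3} collects standard facts on birational contractions. The reduction to Picard number $1$ (Theorem~\ref{thm reduction}) is carried out in Section~\ref{sec 4}, and Theorem~\ref{mainthm} is deduced in Section~\ref{sec 5}.

\section{Preliminaries}\label{sec 2}
Our terminology for singularities and for the MMP is that of \cite{KM}.

\subsection{Movable divisors}
A non-zero effective Weil divisor $G$ on a normal projective variety is {\it movable} if $|G|$ has no fixed component. The strict transform of a general member of $|G|$ under any birational map is again movable, and on a suitable resolution it is basepoint-free. A movable divisor on a surface is nef.

\begin{lem}\label{lem Siu}
Let $X$ be a $\bQ$-factorial weak Fano $3$-fold and $G$ a movable divisor on $X$. If $-K_X-2G$ is not big, then $(-K_X)^3\leq 6K_X^2\cdot G$.
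\end{lem}
\begin{proof}
Choose a resolution $p: W\to X$ on which the strict transform $G_W$ of a general member of $|G|$ is basepoint-free. Siu's inequality (\cite[Theorem~2.2.15]{Laz}) says that if $A$ and $B$ are nef $\bQ$-divisors on $W$ with $A^3>3A^2\cdot B$, then $A-B$ is big. Apply it to $A=-p^*K_X$ and $B=2G_W$, and push forward to $X$.
\end{proof}

\subsection{Rational curves and del Pezzo surfaces}
The following notation lets us treat conic bundles and del Pezzo fibrations together.

\begin{notation}
For a canonical Fano variety $F$ of dimension $1$ or $2$, put
\[
\ell(F):=\begin{cases}
2 & \text{if } F\simeq \bP^1;\\
3 & \text{if } F\simeq \bP^2;\\
4 & \text{otherwise}.
\end{cases}
\]
\end{notation}

\begin{lem}\label{lem fiber}
Let $F$ be a canonical Fano variety of dimension $1$ or $2$.
\begin{enumerate}
\item If $\dim F=2$, then $K_F^2\leq 16-2\ell(F)$.
\item If $-K_F\sim_{\bQ}aD$ for a movable divisor $D$, then $0<a\leq \ell(F)$.
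\end{enumerate}
\end{lem}
\begin{proof}
Both statements are clear for $\bP^1$ and $\bP^2$. Otherwise the minimal resolution $F'\to F$, which is crepant, is a rational surface other than $\bP^2$. Hence $K_F^2=10-\rho(F')\leq 8$, which is (1).

For (2), let $D'$ be the strict transform on $F'$ of a general member of $|D|$. It is nef, the number $k:=-K_{F'}\cdot D'=-K_F\cdot D$ is a positive integer, and $a=K_F^2/k$. If $k\geq 2$, then $a\leq 4$. If $k=1$, then $D'^2$ is odd by Riemann--Roch, so $D'^2\geq 1$. The Hodge index theorem then gives $a=K_{F'}^2\leq K_{F'}^2\cdot D'^2\leq k^2=1$.
\end{proof}

\subsection{Known results on Fano $3$-folds}
A canonical weak Fano $3$-fold $X$ has a {\it terminalization}, that is, a crepant birational morphism $X'\to X$ from a $\bQ$-factorial terminal weak Fano $3$-fold (\cite[Theorems~6.23 and~6.25]{KM}). Reid's Riemann--Roch formula and Kawamata--Viehweg vanishing on $X'$ give, for $m\geq 1$,
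\begin{equation}\label{eq RR}
h^0(X,-mK_X)=\frac{m(m+1)(2m+1)}{12}(-K_X)^3+2m+1-c_m,
\end{equation}
where the contribution $c_m$ of the singularities is non-negative, and is zero if $K_X$ is Cartier (\cite[(10.3)]{Reid}, \cite[\S\,2.2]{CJ16}).

\begin{thm}[{\cite[Theorem~1.1]{JLL25}}]\label{thm JLL}
A $\bQ$-factorial canonical Fano $3$-fold of Picard number $1$ has degree at most $72$. Those of degree $72$ are exactly $\bP(1,1,1,3)$ and $\bP(1,1,4,6)$.
\end{thm}

\section{Birational models of weak Fano $3$-folds}\label{sec 3}
The material of this section is standard (compare \cite[\S\,3]{JZZ25}). We fix a $\bQ$-factorial canonical weak Fano $3$-fold $X$.

\subsection{Models}
A {\it birational contraction} is a birational map whose inverse contracts no divisor. Pushing forward by such a map preserves linear equivalence and does not decrease $h^0$. It takes big divisors to big divisors and movable divisors to movable divisors.

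\begin{definition}
A {\it model} of $X$ is a normal $\bQ$-factorial projective variety $Y$ with a birational contraction $X\dashrightarrow Y$. We write $D_Y$ for the pushforward to $Y$ of a divisor $D$ on $X$.
\end{definition}

Recall that $Y$ is {\it of Fano type} if there is a klt pair $(Y,B)$ such that $B$ is big and $K_Y+B\sim_\bQ 0$. Equivalently, there is a klt pair $(Y,B')$ with $-(K_Y+B')$ ample (\cite{PS09}).

\begin{lem}\label{lem model}
Let $Y$ be a model of $X$, and let $p: W\to X$, $q: W\to Y$ be a common resolution. Put $P:=-p^*K_X$ and $Q:=-q^*K_Y$, where $K_X=p_*K_W$ and $K_Y=q_*K_W$. Then:
\begin{enumerate}
\item $E:=Q-P$ is effective and $q$-exceptional;
\item $Y$ is canonical and of Fano type;
\item $P^2\cdot q^*N\leq K_Y^2\cdot N$ for every nef $\bQ$-divisor $N$ on $Y$;
\item if $-K_Y$ is nef, then $(-K_X)^3\leq (-K_Y)^3$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Every $p$-exceptional divisor is $q$-exceptional, so $q_*E=0$. Since $-E$ is $q$-nef, the negativity lemma (\cite[Lemma~3.39]{KM}) gives $E\geq 0$.

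(2) We have $K_W-q^*K_Y=(K_W-p^*K_X)+E\geq 0$, so $Y$ is canonical. As $-K_X$ is semi-ample (\cite[Theorem~3.3]{KM}), there is a klt pair $(X,B)$ with $K_X+B\sim_\bQ 0$. Then $p^*(K_X+B)=q^*(K_Y+B_Y)\sim_\bQ 0$. So $(Y,B_Y)$ is klt, and $B_Y$ is big because $B$ is.

(3) By (1), $E\cdot P\cdot q^*N\geq 0$ and $E\cdot Q\cdot q^*N=0$. Hence
\[
P^2\cdot q^*N\leq P\cdot Q\cdot q^*N=Q^2\cdot q^*N=K_Y^2\cdot N.
\]

(4) By (1) and (3), $P^3\leq P^2\cdot Q\leq Q^3$.
\end{proof}

\subsection{Mori fiber spaces}\label{subsec MFS}
By Lemma~\ref{lem model}(2), every model of $X$ is a Mori dream space (\cite[Corollary~1.3.2]{BCHM}). Thus numerical and $\bQ$-linear equivalence agree on it, and for any divisor $D$ we can run a $D$-MMP, which terminates (\cite[Proposition~1.11]{HK00}). The result is again a model $Y$ of $X$. If $D$ is pseudo-effective, its transform on $Y$ is nef. If not, there is a contraction $f: Y\to S$ with $\dim S<3$ and $\rho(Y/S)=1$ such that the transform of $-D$ is $f$-ample.

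In the second case $-K_Y$, being big, is $f$-ample as well, so $f$ is a {\it Mori fiber space}. Its general fiber is a canonical Fano variety. The base $S$ is $\bQ$-factorial with $\rho(S)=\rho(Y)-1$ (\cite[Proposition~3.36]{KM}). Since $X$ is rationally connected (\cite[Theorem~1]{Zhang}), $S$ is a point, $\bP^1$, or a rational surface.

\section{Weak Fano $3$-folds with no model of Picard number $1$}\label{sec 4}
The goal of this section is the following theorem. For terminal $X$, it is \cite[Remark~1.2(2)]{JZZ25}.

\begin{thm}\label{thm reduction}
Let $X$ be a $\bQ$-factorial canonical weak Fano $3$-fold. If $X$ has no model of Picard number $1$, then $(-K_X)^3\leq 64$.
\end{thm}

We begin with a weak form of the classical discriminant formula for conic bundles (see \cite[\S\,5]{Prok05}, and \cite[Proof of Proposition~4.3]{JZ23} for the terminal case). It requires no information on the singularities of the base.

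\begin{lem}\label{lem conic}
Let $f: Y\to S$ be a Mori fiber space, where $Y$ is a $\bQ$-factorial canonical projective $3$-fold and $\dim S=2$. Then every nef $\bQ$-divisor $H$ on $S$ satisfies
\[
K_Y^2\cdot f^*H\leq -4K_S\cdot H.
\]
\end{lem}
\begin{proof}
Both sides are linear in the numerical class of $H$, so we may assume that $H$ is a general very ample divisor. By Bertini's theorem (\cite[Lemma~5.17]{KM}), $H$ is a smooth curve in the smooth locus of $S$, and $T:=f^*H$ is a surface with canonical singularities. A general fiber $C$ of $T\to H$ is $\bP^1$. The minimal resolution of $T$ is crepant and has a birational morphism to a $\bP^1$-bundle over $H$. Therefore
\[
K_T^2\leq 8(1-g(H))=-4(K_S+H)\cdot H.
\]
By adjunction, $K_Y|_T\equiv K_T-(H^2)C$. As $K_T\cdot C=-2$ and $C^2=0$, we get
\[
K_Y^2\cdot f^*H=(K_Y|_T)^2=K_T^2+4H^2\leq -4K_S\cdot H.\qedhere
\]
\end{proof}

The next proposition is the key step.

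\begin{prop}\label{prop divisor}
Let $X$ be a $\bQ$-factorial canonical weak Fano $3$-fold. Let $f: Y\to S$ be a Mori fiber space on a model $Y$ of $X$, with $\dim S>0$ and general fiber $F$. Then there is a movable divisor $G$ on $X$ such that:
\begin{enumerate}
\item $G_Y$ is disjoint from $F$;
\item $K_X^2\cdot G\leq 16-2\ell(F)$;
\item $K_X^2\cdot G\leq 8$ if $\rho(Y)\geq 3$.
\end{enumerate}
\end{prop}
\begin{proof}
We use the notation of Lemma~\ref{lem model}.

If $S\simeq\bP^1$, then $\rho(Y)=2$. Take $G:=p_*q^*f^*s$ for a general point $s\in S$. By Lemma~\ref{lem model}(3) and Lemma~\ref{lem fiber}(1),
\[
K_X^2\cdot G=P^2\cdot q^*F\leq K_Y^2\cdot F=K_F^2\leq 16-2\ell(F).
\]

Now let $S$ be a surface, so that $\ell(F)=2$. Let $\mu: S'\to S$ be the minimal resolution. Then $\mu^*K_S=K_{S'}+\Delta$ with $\Delta\geq 0$. The smooth rational surface $S'$ is either $\bP^2$ or has a $\bP^1$-fibration over $\bP^1$. Let $H'$ be a general line in the first case and a general fiber in the second. The curve $H:=\mu_*H'$ is movable, hence nef, and
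\begin{equation}\label{eq H}
-K_S\cdot H=-(K_{S'}+\Delta)\cdot H'\leq -K_{S'}\cdot H'=
\begin{cases}
3 & \text{if } S'\simeq\bP^2;\\
2 & \text{otherwise}.
\end{cases}
\end{equation}
Choose $W$ so that $f\circ q=\mu\circ h$ for a morphism $h: W\to S'$, and take $G:=p_*h^*H'$. This divisor is movable because $h^*H'$ is basepoint-free and non-zero, and $G_Y$ is supported in $f^{-1}(H)$. Since $P$ is nef and $H'\leq \mu^*H$, Lemma~\ref{lem model}(3) and Lemma~\ref{lem conic} give
\[
K_X^2\cdot G=P^2\cdot h^*H'\leq P^2\cdot q^*f^*H\leq K_Y^2\cdot f^*H\leq -4K_S\cdot H.
\]
By \eqref{eq H}, this is at most $12$. If $\rho(Y)\geq 3$, then $\rho(S')\geq \rho(S)\geq 2$, so it is at most $8$.
\end{proof}

It remains to apply Proposition~\ref{prop divisor} twice.

\begin{proof}[Proof of Theorem~\ref{thm reduction}]
{\bf Step 1}. Construction of two Mori fiber spaces.

Take a model of $X$ with the least Picard number and run a $(-K)$-MMP on it. By Lemma~\ref{lem model}, the result is a $\bQ$-factorial canonical weak Fano $3$-fold of degree at least $(-K_X)^3$. Its models are also models of $X$. Replacing $X$ by this $3$-fold, we may assume that
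\[
\rho(Y)\geq \rho(X)\geq 2 \quad\text{for every model $Y$ of $X$}.
\]
In particular, the base of a Mori fiber space on a model of $X$ is never a point.

A $K_X$-MMP gives a Mori fiber space $f_1: Y_1\to S_1$. Let $G_1$ be the divisor on $X$ attached to $f_1$ by Proposition~\ref{prop divisor}. As $-G_1$ is not pseudo-effective, a $(-G_1)$-MMP on $X$ gives a Mori fiber space $f_2: Y_2\to S_2$ such that $(G_1)_{Y_2}$ is $f_2$-ample. Let $G_2$ be the divisor on $X$ attached to $f_2$.

Let $F_i$ be a general fiber of $f_i$ and put $\ell_i:=\ell(F_i)$. We abbreviate $(G_j)_{Y_i}|_{F_i}$ to $G_j|_{F_i}$. The singular locus of $Y_i$ and the base locus of $|(G_j)_{Y_i}|$ have dimension at most $1$, so they meet $F_i$ in codimension at least $2$. Hence $G_j|_{F_i}$ is an integral Weil divisor which is either movable or zero. By construction, $G_i|_{F_i}=0$ and $G_1|_{F_2}\neq 0$.

\medskip

{\bf Step 2}. The case $\rho(X)=2$.

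Since $G_2$ is a non-zero effective divisor, restriction to $F_2$ shows that the classes of $G_1$ and $G_2$ are linearly independent. So
\[
-K_X\sim_\bQ a_1G_1+a_2G_2
\]
for some $a_1,a_2\in\bQ$. Restricting to the two fibers, we find
\[
-K_{F_2}\sim_\bQ a_1G_1|_{F_2},\qquad -K_{F_1}\sim_\bQ a_2G_2|_{F_1}.
\]
In particular $G_2|_{F_1}\neq 0$. Lemma~\ref{lem fiber}(2) gives $0<a_1\leq \ell_2$ and $0<a_2\leq \ell_1$. By Proposition~\ref{prop divisor}(2),
\begin{align*}
(-K_X)^3&=a_1K_X^2\cdot G_1+a_2K_X^2\cdot G_2\\
&\leq \ell_2(16-2\ell_1)+\ell_1(16-2\ell_2)\\
&=64-4(4-\ell_1)(4-\ell_2)\leq 64.
\end{align*}

\medskip

{\bf Step 3}. The case $\rho(X)\geq 3$.

Here $\rho(S_2)\geq 2$, so $S_2$ is a surface and $F_2\simeq \bP^1$. Since $\deg (G_1|_{F_2})\geq 1$, we have $(-K_X-2G_1)_{Y_2}\cdot F_2\leq 0$. As $F_2$ is a general fiber, $(-K_X-2G_1)_{Y_2}$ is not big, and so $-K_X-2G_1$ is not big. By Lemma~\ref{lem Siu} and Proposition~\ref{prop divisor}(3),
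\[
(-K_X)^3\leq 6K_X^2\cdot G_1\leq 48.\qedhere
\]
\end{proof}

\begin{remark}
The constant $64$ in Theorem~\ref{thm reduction} cannot be lowered. The toric weak Fano $3$-fold $\bP_{\bP^1\times\bP^1}(\OO\oplus\OO(2,2))$ has degree $64$ and Picard number $3$. Every prime divisor on it except the negative section is movable and cannot be contracted, so all of its models have Picard number at least $2$.
\end{remark}

\section{Proof of the main theorem}\label{sec 5}
We now deduce Theorem~\ref{mainthm} from Theorem~\ref{thm reduction}. The deduction follows \cite[\S\,5]{JZZ25}, except that the equality case is settled by a direct computation.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
To prove (1), we may assume that $(-K_X)^3>64$. Let $X'\to X$ be a terminalization. By Theorem~\ref{thm reduction}, $X'$ has a model $X_0$ with $\rho(X_0)=1$. By Lemma~\ref{lem model}(2), $X_0$ is canonical and $-K_{X_0}$ is big, hence ample. Lemma~\ref{lem model}(4) and Theorem~\ref{thm JLL} give
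\begin{equation}\label{eq 72}
(-K_X)^3=(-K_{X'})^3\leq (-K_{X_0})^3\leq 72.
\end{equation}
This proves (1). Substituting (1) into \eqref{eq RR} proves (2), and shows that equality in (2) for some $m$ forces $(-K_X)^3=72$.

Suppose that $(-K_X)^3=72$. By \eqref{eq 72} and Theorem~\ref{thm JLL}, $X_0$ is $\bP(1,1,1,3)$ or $\bP(1,1,4,6)$. Since $-K_X$ is semi-ample and big, there is a birational morphism $g: X\to \overline{X}$ to a Fano $3$-fold with $K_X=g^*K_{\overline{X}}$. We claim that $\overline{X}\simeq X_0$.

Let $V$ be the normalization of the graph of $\overline{X}\dashrightarrow X_0$, with projections $u: V\to \overline{X}$ and $v: V\to X_0$. The divisors $P:=-u^*K_{\overline{X}}$ and $Q:=-v^*K_{X_0}$ are nef, and $P+Q$ is ample because $V$ is finite over $\overline{X}\times X_0$. The divisor $E:=Q-P$ is effective, as we see by applying Lemma~\ref{lem model}(1) on a resolution of $V$ that dominates $X'$. Now
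\[
0=Q^3-P^3=E\cdot(P^2+P\cdot Q+Q^2)\geq \tfrac12\, E\cdot (P+Q)^2,
\]
so $E=0$. Thus $P=Q$ is ample. It follows that the birational morphisms $u$ and $v$ are finite, hence isomorphisms. This proves the claim. If $X$ is Fano, then $g$ is finite too, and $X\simeq X_0$.

Conversely, let $g: X\to X_0$ be as in (3). The anti-canonical sheaves of $\bP(1,1,1,3)$ and $\bP(1,1,4,6)$ are $\OO(6)$ and $\OO(12)$. Both are invertible, and their degrees are $6^3/3=12^3/24=72$. So $K_X$ is Cartier and $(-K_X)^3=72$. By \eqref{eq RR}, equality holds in (2) for every $m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon, J.~M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), no. 2, 405--468.

\bibitem{CJ16} M.~Chen, C.~Jiang, \emph{On the anti-canonical geometry of $\bQ$-Fano threefolds}, J. Differential Geom. 104 (2016), no. 1, 59--109.

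\bibitem{HK00} Y.~Hu, S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000), 331--348.

\bibitem{Jiang18} C.~Jiang, \emph{On birational boundedness of Fano fibrations}, Amer. J. Math. 140 (2018), no. 5, 1253--1276.

\bibitem{Jiang21} C.~Jiang, \emph{Boundedness of anti-canonical volumes of singular log Fano threefolds}, Comm. Anal. Geom. 29 (2021), no. 7, 1571--1596.

\bibitem{JLL25} C.~Jiang, H.~Liu, J.~Liu, \emph{Optimal upper bound for degrees of canonical Fano threefolds of Picard number one}, arXiv:2501.16632.

\bibitem{JZZ25} C.~Jiang, T.~Zhang, Y.~Zou, \emph{A canonical Fano threefold has degree $\leq 72$}, arXiv:2510.06856.

\bibitem{JZ23} C.~Jiang, Y.~Zou, \emph{An effective upper bound for anti-canonical volumes of canonical $\bQ$-Fano threefolds}, Int. Math. Res. Not. IMRN (2023), no. 11, 9298--9318.

\bibitem{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, 134, Cambridge University Press, Cambridge, 1998.

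\bibitem{Lai21} C.-J.~Lai, \emph{On anticanonical volumes of weak $\bQ$-Fano terminal threefolds of Picard rank two}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 22 (2021), no. 1, 315--331.

\bibitem{LaiLee} C.-J.~Lai, T.-J.~Lee, \emph{A supplement to the anticanonical volumes of weak $\bQ$-Fano threefolds of Picard rank two}, arXiv:2502.19419.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry, I}, Ergeb. Math. Grenzgeb. (3), 48, Springer-Verlag, Berlin, 2004.

\bibitem{MZ88} M.~Miyanishi, D.-Q.~Zhang, \emph{Gorenstein log del Pezzo surfaces of rank one}, J. Algebra 118 (1988), no. 1, 63--84.

\bibitem{MP} S.~Mori, Y.~G.~Prokhorov, \emph{On $\bQ$-conic bundles}, Publ. Res. Inst. Math. Sci. 44 (2008), no. 2, 315--369.

\bibitem{Nami} Y.~Namikawa, \emph{Smoothing Fano $3$-folds}, J. Algebraic Geom. 6 (1997), no. 2, 307--324.

\bibitem{Prok05} Y.~G.~Prokhorov, \emph{The degree of Fano threefolds with canonical Gorenstein singularities}, Sb. Math. 196 (2005), no. 1-2, 77--114.

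\bibitem{Prok07} Y.~G.~Prokhorov, \emph{The degree of $\bQ$-Fano threefolds}, Sb. Math. 198 (2007), no. 11-12, 1683--1702.

\bibitem{PS09} Y.~G.~Prokhorov, V.~V.~Shokurov, \emph{Towards the second main theorem on complements}, J. Algebraic Geom. 18 (2009), no. 1, 151--199.

\bibitem{Reid} M.~Reid, \emph{Young person's guide to canonical singularities}, Algebraic geometry, Bowdoin, 1985, pp. 345--414, Proc. Sympos. Pure Math., 46, Part 1, Amer. Math. Soc., Providence, RI, 1987.

\bibitem{Zhang} Q.~Zhang, \emph{Rational connectedness of log $\bQ$-Fano varieties}, J. Reine Angew. Math. 590 (2006), 131--142.

\end{thebibliography}
\end{document}
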